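\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bbm}
\usepackage[centering,margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qst}[thm]{Question}

\newcommand{\fld}{\mathbbm{k}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\AR}{\mathcal{A}}
\newcommand{\BR}{\mathcal{B}}
\newcommand{\KR}{\mathcal{K}}
\newcommand{\MR}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\lk}{lk}

\title[Anisotropy and Adin's inequalities]{Anisotropy and Adin's inequalities for cubical spheres and manifolds}
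\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the cubical generalized lower bound inequalities $g^c_k\ge 0$, in every dimension and every degree, for cubical spheres whose hyperplanes neither cross nor osculate themselves. This includes every cubical sphere contained in a cube or in a CAT(0) cube complex, and determines the closed cone spanned by their $g$-vectors.
We also allow some self-osculation, describe the case of equality, and treat homology manifolds and Cohen--Macaulay complexes.
The proof combines anisotropy for parameters with repeated columns with a square-zero operator that connects the face rings of the vertex links in characteristic two.
\end{abstract}

\maketitle

\section{Introduction}
Anisotropy is the statement that squares do not vanish in a suitable Artinian reduction of a face ring. Papadakis and Petrotou \cite{PP} established it in characteristic two, and obtained a second proof of the Lefschetz theorem of \cite{AHL}. Adiprasito, Hou, Kiyohara, Koizumi and Stephenson \cite{AHKKS} extended it to $p$-th powers, and showed that it survives for parameters that are far from generic. The best known numerical consequence of this theory is the generalized lower bound theorem.

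\begin{mthm}[\cite{AHL, PP, APP, KX}]\label{mthm:glbt}
If $L$ is a simplicial homology sphere of dimension $d-1$ over $\F_2$, then
\[g_k(L)\ :=\ h_k(L)-h_{k-1}(L)\ \ge\ 0\qquad\text{for } 1\le k\le d/2.\]
\end{mthm}

We are concerned with the cubical counterpart. Let $Q$ be a pure cubical complex of dimension $d-1$. Adin \cite{Adin} defined its \emph{cubical $h$-vector} and \emph{cubical $g$-vector} by
\begin{equation}\label{eq:adin}
h^c_0=2^{d-1},\qquad h^c_i+h^c_{i+1}=\sum_{v}h_i(\lk_v Q)\quad(0\le i\le d-1),\qquad g^c_i=h^c_i-h^c_{i-1},
\end{equation}
where $v$ ranges over the vertices. He proved that $h^c$ is symmetric for spheres and nonnegative for shellable complexes, and raised two questions:
\begin{enumerate}
\item Is $g^c_k\ge0$ for all $k\le d/2$ if $Q$ is the boundary of a cubical polytope?
\item Is $h^c$ nonnegative if $Q$ is Cohen--Macaulay?
\end{enumerate}

The first is the \emph{cubical generalized lower bound conjecture}, studied for polytopes and for spheres by Babson, Billera and Chan \cite{BBC}. The case $k=1$ says that $Q$ has at least $2^d$ vertices \cite{BB, Klee}, and the case $k=2$ goes back to Jockusch \cite{Joc}. Adin, Kalmanovich and Nevo \cite{AKN} showed that the conjectured inequalities would be best possible. We know of no published proof of them in all degrees, even for subcomplexes of a cube. The difficulty is visible in \eqref{eq:adin}: Theorem~\ref{mthm:glbt}, applied to the links, controls $g^c_k+g^c_{k+1}$ but does not separate the two summands.

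We answer both questions under a hypothesis on the hyperplanes of $Q$, that is, on the classes of parallel edges (see Section~\ref{sec:basics}). Throughout, $d\ge3$ and homology is taken over $\F_2$.

\begin{thm}[Generalized lower bound theorem for cubical spheres]\label{thm:main}
Let $Q$ be a cubical homology sphere of dimension $d-1$, and let $1\le k\le d/2$. Suppose that
\begin{itemize}
\item[$(*)$] no hyperplane of $Q$ crosses itself, and two distinct cubes of dimension $d-k$ with a common face of dimension $d-2k$ are never crossed by the same set of hyperplanes.
\end{itemize}
Then
\[g^c_i(Q)\ \ge\ 0\qquad\text{for } 1\le i\le k.\]
Moreover, if $k<d/2$, then $g^c_k(Q)=0$ if and only if $g_k(\lk_vQ)=0$ for every vertex $v$.
\end{thm}

For polytopes, the condition for equality means that every vertex figure is $(k-1)$-stacked \cite{MN}.

\begin{rem}\label{rem:class}
Condition $(*)$ holds for all $k$ if the edges at each vertex lie in distinct hyperplanes, that is, if no hyperplane crosses or osculates itself in the sense of \cite{HW}. This is the case for every subcomplex of a cube, of the lattice $\mathbb{Z}^n$, or of any CAT(0) cube complex. Examples are cubical zonotopes, cubical barycentric subdivisions of simplicial spheres, and the projected deformed cubes of \cite{JZ, SZ}. Condition $(*)$ is nevertheless a real restriction, since hyperplanes of cubical polytopes can cross themselves \cite{SchZ}. We do not prove the conjecture for such polytopes.
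\end{rem}

\begin{cor}\label{cor:cone}
Every cubical sphere that is a subcomplex of a CAT(0) cube complex has a unimodal cubical $h$-vector. The closed convex cone spanned by the vectors $(g^c_1,\dots,g^c_{\lfloor d/2\rfloor})$ of such spheres of dimension $d-1$ is exactly the nonnegative orthant.
\end{cor}

The argument applies beyond spheres. A \emph{folding} of $Q$ is a map to a cube $[0,1]^n$, for any $n$, that takes each cube of $Q$ isomorphically onto a face. Write $\beta_j$ and $\tilde\beta_j$ for the Betti numbers and the reduced Betti numbers of $Q$.

\begin{thm}\label{thm:gen}
Let $Q$ be a pure cubical complex of dimension $d-1$ with a folding.
\begin{enumerate}
\item[(i)] If all vertex links are Cohen--Macaulay over $\F_2$, then for $1\le k\le d$,
\[h^c_k(Q)\ \ge\ 2^{d-1}\sum_{j=0}^{k-1}(-1)^{k-1-j}\tilde\beta_j.\]
\item[(ii)] If $Q$ is a homology manifold, $1\le k\le d/2$, and the folding is $k$-faithful (Definition~\ref{dfn:faithful}), then
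\[g^c_k(Q)\ \ge\ 2^{d}\sum_{j=0}^{k-1}(-1)^{k-1-j}\tilde\beta_j.\]
For $k<d/2$, equality holds if and only if $g_k(\lk_vQ)=0$ for every vertex $v$.
\end{enumerate}
\end{thm}

An embedding into a cube is $k$-faithful for all $k$. Part (ii) is a cubical analogue of the inequalities for simplicial manifolds of Novik and Swartz \cite{NS} and Murai \cite{Mur}. Part (i) has the following consequence for Adin's second question.

\begin{cor}\label{cor:cm}
If $Q$ is Cohen--Macaulay over $\F_2$ and no hyperplane crosses itself, then $h^c(Q)\ge0$.
\end{cor}

Section~\ref{sec:basics} fixes the notation. Section~\ref{sec:aniso} proves anisotropy when several vertices share one column of the parameter matrix. Section~\ref{sec:complex} constructs the square-zero operator and computes its cohomology. Section~\ref{sec:estab} deduces the results above, and Section~\ref{sec:open} describes what remains open.

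\section{Preliminaries}\label{sec:basics}

\subsection{Face rings}
Let $\fld$ be a field of characteristic two and $L$ a pure simplicial complex of dimension $d-2$. The face ring $\fld[L]$ has Hilbert series $\sum_i h_i(L)t^i/(1-t)^{d-1}$. For a face $\tau$, let $x_\tau$ be the product of its variables. We use three standard facts \cite[Chapters II and III]{Sta}.
\begin{enumerate}
\item[(F1)] Linear forms $\theta_1,\dots,\theta_{d-1}$ are a system of parameters if their coefficients on each facet form an invertible matrix. The quotient $\AR(L)=\fld[L]/(\theta_1,\dots,\theta_{d-1})$ is then spanned by the $x_\tau$.
\item[(F2)] If $L$ is Cohen--Macaulay, such a system is a regular sequence.
\item[(F3)] If $L$ is a homology sphere, meaning that the link of each face, the empty face included, has the homology of a sphere of its dimension, then $L$ is Cohen--Macaulay and $\AR(L)$ is a Poincar\'e duality algebra with top degree $d-1$.
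\end{enumerate}

\subsection{Cubical complexes}
A \textbf{cubical complex} $Q$ is a finite regular cell complex whose cells are combinatorial cubes, any two of which meet in a common face or not at all. The link $\lk_vQ$ of a vertex is the simplicial complex whose vertices are the edges at $v$ and whose faces correspond to the cubes containing $v$.

We call $Q$ a \textbf{homology manifold} of dimension $d-1$ if all vertex links are homology spheres of dimension $d-2$, and a \textbf{homology sphere} if in addition it has the homology of $S^{d-1}$. It is \textbf{Cohen--Macaulay} if its vertex links are Cohen--Macaulay of dimension $d-2$ and $\tilde\beta_j=0$ for $j<d-1$.

Put $h^{sc}_j=\sum_vh_j(\lk_vQ)$ and $g^{sc}_j=h^{sc}_j-h^{sc}_{j-1}$, with $h^{sc}_{-1}=0$. By \eqref{eq:adin}, we have $g_0^{sc}=g_1^c+2^d$ and $g^{sc}_j=g^c_j+g^c_{j+1}$ for $j\ge1$. Induction gives, for $1\le k\le d$,
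\begin{equation}\label{eq:alt}
\sum_{j=0}^{k-1}(-1)^{k-1-j}h^{sc}_j=h^c_k+(-1)^{k-1}2^{d-1},\qquad
\sum_{j=0}^{k-1}(-1)^{k-1-j}g^{sc}_j=g^c_k+(-1)^{k-1}2^{d}.
\end{equation}

\subsection{Hyperplanes and foldings}
A \textbf{hyperplane} of $Q$ is a class of edges under the equivalence relation generated by being opposite in a square. It \textbf{crosses} a cube if it contains an edge of that cube. It \textbf{crosses itself} if it contains two adjacent edges of a square.

A folding $\pi\colon Q\to[0,1]^n$ gives each edge a \textbf{color} in $[n]=\{1,\dots,n\}$, the direction of its image. We write $c(F)$ for the set of colors of the edges of a cube $F$, so that $|c(F)|=\dim F$. In particular, each vertex link is properly colored. We identify the vertices of $[0,1]^n$ with $\F_2^n$.

\begin{dfn}\label{dfn:faithful}
Let $1\le k\le d/2$. A folding is \textbf{$k$-faithful} if $c(F)\ne c(F')$ whenever $F$ and $F'$ are distinct cubes of dimension $d-k$ with a common face of dimension $d-2k$.

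Likewise, a proper coloring of a simplicial complex of dimension $d-2$ is \textbf{$k$-faithful} if distinct faces with $d-k$ vertices, at least $d-2k$ of them in common, have different sets of colors.
\end{dfn}

A folding is $k$-faithful precisely if the colorings of all vertex links are. Moreover, $k$-faithful implies $(k-1)$-faithful for $k\ge2$. Indeed, if two faces violate the latter condition, then deleting a common vertex gives two faces that violate the former.

\begin{lem}\label{lem:fold}
If $\beta_1=0$ and no hyperplane of $Q$ crosses itself, then $Q$ has a folding whose color classes are the hyperplanes.
\end{lem}
\begin{proof}
Every square has an even number of edges in a given hyperplane $H$. The indicator function of $H$ is therefore a cocycle modulo two, and hence the coboundary of a function $\pi_H$ on the vertices. Any two parallel classes of edges in a cube meet in a square, so they lie in distinct hyperplanes. Thus $\pi=(\pi_H)_H$ maps each cube isomorphically onto a face.
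\end{proof}

\subsection{Parameters}
From now on, we work over
\[\fld=\F_2(a_{ih} : 1\le i\le d,\ h\in[n]).\]
Given a simplicial complex $L$ of dimension $d-2$ with a proper coloring $c$ by $[n]$, we set
\begin{equation}\label{eq:theta}
y_h=\sum_{c(e)=h}x_e,\qquad \theta_i=\sum_{h\in[n]}a_{ih}\,y_h\quad(1\le i\le d),
\end{equation}
where $e$ denotes a vertex of $L$. Vertices of the same color thus have the same column in the matrix of coefficients. The vertices of a facet have distinct colors, so $\theta_1,\dots,\theta_{d-1}$ is a system of parameters by (F1). The remaining form $\theta_d$ will be the Lefschetz element.

\section{Anisotropy with repeated columns}\label{sec:aniso}
We now show that the parameters \eqref{eq:theta} are generic enough. Differentiating with respect to the parameters is the idea of \cite{PP}, developed in \cite{APP, KX, AHKKS}. Frobenius methods for Lefschetz properties of more general rings appear in \cite{AKOPP}. What needs care here is that derivatives produce only the sums $y_h$, and not individual variables.

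\begin{prp}\label{prp:aniso}
Let $L$ be a homology sphere of dimension $d-2$ with a $k$-faithful coloring, where $1\le k\le d/2$. Then every nonzero $u\in\AR^j(L)$ with $j\le k-1$ satisfies
\[\theta_d\,u^2\ \neq\ 0.\]
In particular, multiplication by $\theta_d$ is injective on $\AR^j(L)$.
\end{prp}
\begin{proof}
The coloring is also $(j+1)$-faithful, so we may assume $j=k-1$. Let $u\in\fld[L]$ have degree $k-1$, and suppose that $\theta_du^2\in(\theta_1,\dots,\theta_{d-1})$. Multiplying by $\theta_1\cdots\theta_{d-1}$ gives
\[u^2\,\theta_1\cdots\theta_d\ \in\ J:=(\theta_1^2,\dots,\theta_{d-1}^2).\]
Let the derivations $\mathrm{d}/\mathrm{d}a_{ih}$ act on $\fld[L]$ through the coefficients. They annihilate squares, so they preserve $J$ and commute with multiplication by $u^2$. Applying one of them for each $i=1,\dots,d$, we obtain
\begin{equation}\label{eq:ys}
u^2\,y_{h_1}\cdots y_{h_d}\ \in\ J\qquad\text{for all } h_1,\dots,h_d\in[n].
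\end{equation}

Let $\tau$ be a face with $d-k$ vertices, and choose $\rho\subset\tau$ with $d-2k$ vertices. By faithfulness, $\tau$ is the only face that contains $\rho$ and has the colors of $\tau$. Since the coloring is proper, we also have $x_ey_{c(e)}=x_e^2$ for every vertex $e$. Hence
\[x_\tau\ =\ x_\rho\prod_{e\in\tau\setminus\rho}y_{c(e)}\qquad\text{and}\qquad
x_\tau^2\ =\ x_\rho\prod_{e\in\tau\setminus\rho}y_{c(e)}\prod_{e\in\tau}y_{c(e)}.\]
The last expression has $k+(d-k)=d$ factors $y_h$. By \eqref{eq:ys}, we can write
\[(ux_\tau)^2\ =\ \sum_{i=1}^{d-1}\theta_i^2s_i,\qquad s_i\in\fld[L].\]

It remains to take a square root. Projecting $\fld$ linearly onto its subfield of squares and then taking roots gives an additive map $\varphi\colon\fld\to\fld$ with $\varphi(1)=1$ and $\varphi(a^2b)=a\varphi(b)$. Extend it additively to $\fld[L]$ by $\varphi(ax^\mu)=\varphi(a)x^{\mu/2}$ if all exponents are even, and $\varphi(ax^\mu)=0$ otherwise. Whether a monomial vanishes in $\fld[L]$ depends only on its support. So the extension is well defined and satisfies $\varphi(r^2s)=r\varphi(s)$ for all $r,s\in\fld[L]$. Therefore
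\[ux_\tau\ =\ \sum_{i=1}^{d-1}\theta_i\,\varphi(s_i),\]
which is zero in $\AR(L)$. The monomials $x_\tau$ span $\AR^{d-k}(L)$ by (F1), so $u=0$ in $\AR(L)$ by (F3).
\end{proof}

\section{A differential on the face rings of the links}\label{sec:complex}
Let $Q$ be a pure cubical complex of dimension $d-1$ with a folding $\pi$, and consider the graded vector space
\[\RR\ =\ \bigoplus_v\,\fld[\lk_vQ].\]
A monomial in the summand of $v$ is supported on the edges at $v$ of a unique cube $F$. These edges have distinct colors, and $v$ is determined by $F$ and $g=\pi(v)$. So the monomials in $\RR$ are indexed by the triples
\[[F,g,\mu],\qquad F\text{ a cube of }Q,\quad g\text{ a vertex of }\pi(F),\quad \mu\in\mathbb{N}^n\text{ with support }c(F).\]
Such a triple has degree $\sum_h\mu_h$. With $\mathbf{e}_h$ the $h$-th unit vector, define operators of degree one by
\[y_h[F,g,\mu]=\sum_{F'}[F',g,\mu+\mathbf{e}_h],\qquad z_h[F,g,\mu]=\sum_{F'}[F',g+\mathbf{e}_h,\mu+\mathbf{e}_h].\]
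Both sums run over the cubes $F'\supseteq F$ with $c(F')=c(F)\cup\{h\}$. If $h\in c(F)$, the only term is $F'=F$. On each summand of $\RR$, the operator $y_h$ is multiplication by the form $y_h$ of \eqref{eq:theta}. The operator $z_h$ also moves the base vertex across an edge of color $h$.

\begin{lem}\label{lem:comm}
All the operators $y_h$, $z_h$ commute, and $y_h^2=z_h^2$. Consequently
\[\partial\ :=\ \sum_{h\in[n]}(y_h+z_h)\]
satisfies $\partial^2=0$ and commutes with $\theta_1,\dots,\theta_d$.
\end{lem}
\begin{proof}
If $F''\supseteq F$ has colors $c(F)\cup\{h,h'\}$, exactly one cube between $F$ and $F''$ has colors $c(F)\cup\{h\}$. So a product of two of our operators, with indices $h$ and $h'$, sends $[F,g,\mu]$ to the sum of $[F'',g',\mu+\mathbf{e}_h+\mathbf{e}_{h'}]$ over all such $F''$. Here $g'\in\F_2^n$ arises from $g$ by adding the corresponding unit vector for each factor $z$. This proves the relations. In characteristic two, they give $\partial^2=\sum_h(y_h^2+z_h^2)=0$.
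\end{proof}

The operator $\partial$ is modelled on the Koszul differential used in the equivariant cohomology of $(\mathbb{Z}/2)^n$-actions \cite{Car}, although no group acts on $Q$. We compute its cohomology first on $\RR$, and then on quotients of $\RR$.

\begin{lem}\label{lem:coh}
We have $\dim H^j(\RR,\partial)=\beta_j$ for all $j$.
\end{lem}
\begin{proof}
Map the cellular cochain complex $C^*(Q;\fld)$ to $\RR$ by sending the indicator function of a cube $F$ to
\[\iota(F)\ =\ \sum_{g}\,[F,g,\mathbf{1}_{c(F)}],\]
where $g$ runs over the vertices of $\pi(F)$. If $h\in c(F)$, then $(y_h+z_h)\iota(F)=0$. Otherwise, $(y_h+z_h)\iota(F)$ is the sum of the $\iota(F')$ over the cubes $F'\supset F$ with colors $c(F)\cup\{h\}$. Thus $\iota$ is a map of complexes.

Filter both complexes by $\dim F$. In the associated graded complex of $\RR$, the summand of $F$ is a tensor product of $\dim F$ copies of the complex
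\[x\,\fld[x]\otimes\fld[s]/(s^2-1)\qquad\text{with differential }x\otimes(1+s).\]
The cohomology of this complex is one-dimensional, spanned by $x\otimes(1+s)$. The tensor product of these classes is $\iota(F)$. So $\iota$ is a quasi-isomorphism on the associated graded complexes, and hence a quasi-isomorphism.
\end{proof}

Fix $r\le d$, and let $\Lambda=\fld[\epsilon_1,\dots,\epsilon_r]/(\epsilon_1^2,\dots,\epsilon_r^2)$. We grade $\KR=\RR\otimes\Lambda$ by the degree in $\RR$ alone, and equip it with the operator
\[\nabla\ =\ \partial+\sum_{i=1}^r\epsilon_i\theta_i.\]
The second summand is the Koszul differential of $\theta_1,\dots,\theta_r$. The key observation is that it can be removed by a change of basis.

\begin{lem}\label{lem:gauge}
There is a degree-preserving involution $\Phi$ of $\KR$ with $\nabla=\Phi\,\partial\,\Phi$. In particular, $\nabla^2=0$ and
\[\dim H^j(\KR,\nabla)\ =\ 2^r\beta_j\qquad\text{for all }j.\]
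\end{lem}
\begin{proof}
Let $\lambda_h=1+\sum_{i=1}^ra_{ih}\epsilon_i\in\Lambda$. Then $\lambda_h^2=1$ and $\nabla=\sum_h(\lambda_hy_h+z_h)$. Define a $\Lambda$-linear involution by
\[\Phi[F,g,\mu]\ =\ \prod_{h\in[n]}\lambda_h^{\,g_h+\mu_h}\cdot[F,g,\mu].\]
The operator $y_h$ changes the parity of $g_h+\mu_h$ and of no other exponent, while $z_h$ changes none. Hence $\Phi y_h\Phi=\lambda_hy_h$ and $\Phi z_h\Phi=z_h$, which gives $\Phi\partial\Phi=\nabla$. As $\dim\Lambda=2^r$, the last claim follows from Lemma~\ref{lem:coh}.
\end{proof}

Let $\BR=\RR/(\theta_1,\dots,\theta_r)\RR$. It is the direct sum of the algebras $\BR_v=\fld[\lk_vQ]/(\theta_1,\dots,\theta_r)$, and it inherits the differential $\partial$. We call $\theta_1,\dots,\theta_r$ \textbf{regular up to degree $m$} if, for each $i\le r$, multiplication by $\theta_i$ is injective on the components of degree at most $m$ of $\RR/(\theta_1,\dots,\theta_{i-1})\RR$.

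\begin{prp}\label{prp:compare}
If $\theta_1,\dots,\theta_r$ is regular up to degree $m$, then
\[\dim H^j(\BR,\partial)=2^r\beta_j\quad\text{for }j<m,\qquad\text{and}\qquad\dim H^m(\BR,\partial)\ge2^r\beta_m.\]
\end{prp}
\begin{proof}
Let $\Lambda^b$ be the component of degree $b$ in the $\epsilon_i$. Regularity implies that the Koszul differential is exact at $\RR^j\otimes\Lambda^b$ for $j\le m$ and $b<r$. This follows by the usual induction on $r$: the Koszul complex of $\theta_1,\dots,\theta_r$ is the mapping cone of $\theta_r$ on the Koszul complex of the preceding forms.

Taking the coefficient of $\epsilon_1\cdots\epsilon_r$ and reducing it modulo the $\theta_i$ defines a surjective map of complexes $(\KR,\nabla)\to(\BR,\partial)$. Its kernel $\KR'$ consists of all terms with $b<r$ and, for $b=r$, of the image of the Koszul differential. So on $\KR'$ the Koszul differential is exact in all degrees $j\le m$.

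Filter $\KR'$ by $j-b$. The filtration is finite in each degree. The Koszul differential preserves $j-b$ and $\partial$ raises it, so the associated graded differential is the Koszul differential. We conclude that $H^j(\KR',\nabla)=0$ for $j\le m$. By the long exact sequence, $H^j(\KR,\nabla)\to H^j(\BR,\partial)$ is bijective for $j<m$ and injective for $j=m$. Now apply Lemma~\ref{lem:gauge}.
\end{proof}

The next lemma is needed only for the case of equality.

\begin{lem}\label{lem:zero}
If $k\ge1$ and $\partial\BR^{k-1}=0$, then $\BR^k=0$.
\end{lem}
\begin{proof}
Let $[F,g,\mu]$ be a monomial of degree $k$ in the summand of a vertex $w$. Choose $h\in c(F)$, and let $v$ be the neighbor of $w$ in $F$ along the edge of color $h$. Let $F_0$ be the face of $F$ that contains $v$ and whose set of colors is the support of $\mu-\mathbf{e}_h$. Then $[F_0,g+\mathbf{e}_h,\mu-\mathbf{e}_h]$ lies in the summand of $v$.

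A term of $\partial[F_0,g+\mathbf{e}_h,\mu-\mathbf{e}_h]$ lies in the summand of $w$ only if it comes from $z_h$ and its cube contains $w$. That cube is then the smallest one containing $F_0$ and $w$, which is $F$. So the component at $w$ is exactly $[F,g,\mu]$. By assumption, it vanishes in $\BR_w$.
\end{proof}

\section{Establishing the inequalities}\label{sec:estab}
Suppose that $\theta_1,\dots,\theta_r$ is regular up to degree $k-1$. Take the Euler characteristic of the complex $\BR^0\to\dots\to\BR^{k-1}\to\partial\BR^{k-1}$. By Proposition~\ref{prp:compare},
\begin{equation}\label{eq:euler}
\sum_{j=0}^{k-1}(-1)^{k-1-j}\big(\dim\BR^j-2^r\beta_j\big)\ =\ \dim\partial\BR^{k-1}\ +\ \big(\dim H^{k-1}(\BR,\partial)-2^r\beta_{k-1}\big),
\end{equation}
and both terms on the right are nonnegative.

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
For (i), take $r=d-1$. By (F2), the forms are regular in every degree and $\dim\BR^j=h^{sc}_j$. By \eqref{eq:alt} and $\beta_0=\tilde\beta_0+1$, the left side of \eqref{eq:euler} equals
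\[h^c_k-2^{d-1}\sum_{j=0}^{k-1}(-1)^{k-1-j}\tilde\beta_j.\]

For (ii), take $r=d$. The first $d-1$ forms are a regular sequence by (F2) and (F3). Proposition~\ref{prp:aniso}, applied to each vertex link, shows that $\theta_1,\dots,\theta_d$ is regular up to degree $k-1$, and that
\begin{equation}\label{eq:dimB}
\dim\BR_v^j\ =\ g_j(\lk_vQ)\qquad\text{for }j\le k.
\end{equation}
By \eqref{eq:alt}, the left side of \eqref{eq:euler} now equals
\[g^c_k-2^{d}\sum_{j=0}^{k-1}(-1)^{k-1-j}\tilde\beta_j.\]
This proves the inequality.

If equality holds, then $\partial\BR^{k-1}=0$ by \eqref{eq:euler}. So $\BR^k=0$ by Lemma~\ref{lem:zero}, and every vertex link has $g_k=0$ by \eqref{eq:dimB}.

Conversely, suppose that $k<d/2$ and that every vertex link has $g_k=0$. Then $\BR^k=0$, so the first term on the right of \eqref{eq:euler} vanishes. Each $\BR_v$ is generated in degree one and $d-1-k\ge k$, so $\BR^{d-1-k}=0$ as well. Hence
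\[\theta_d\colon\AR^{d-2-k}(\lk_vQ)\longrightarrow\AR^{d-1-k}(\lk_vQ)\]
is surjective for every $v$. By (F3), its transpose $\theta_d\colon\AR^{k}(\lk_vQ)\to\AR^{k+1}(\lk_vQ)$ is injective. Thus $\theta_1,\dots,\theta_d$ is regular up to degree $k$, and the second term vanishes by Proposition~\ref{prp:compare}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:cm}]
In both cases $\tilde\beta_j=0$ for $j\le d-2$. Since $d\ge3$, Lemma~\ref{lem:fold} provides a folding by hyperplanes. Under Condition $(*)$, this folding is $k$-faithful, and hence $i$-faithful for all $i\le k$. So Theorem~\ref{thm:main} follows from Theorem~\ref{thm:gen}(ii). Corollary~\ref{cor:cm} follows from Theorem~\ref{thm:gen}(i), whose right side is $0$ for $k<d$ and $2^{d-1}\tilde\beta_{d-1}$ for $k=d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cone}]
By Remark~\ref{rem:class} and Theorem~\ref{thm:main}, these spheres have $g^c_k\ge0$ for all $k\le d/2$. Together with the symmetry of $h^c$, this gives unimodality and one inclusion of cones.

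The boundary of the pile of cubes $[0,2]\times[0,1]^{d-1}\subset\mathbb{Z}^d$ has $g^c_1>0$, and its other $g^c_k$ vanish. For each $2\le k\le d/2$, Adin, Kalmanovich and Nevo \cite{AKN} construct cubical $d$-polytopes whose $g$-vectors converge in direction to the $k$-th coordinate ray. These polytopes are projections of deformed cubes \cite{SZ}, so their boundaries are subcomplexes of cubes. This gives the other inclusion.
\end{proof}

\begin{rem}
The construction also realizes Theorem~\ref{thm:main} as a Lefschetz theorem. Let $Q$ be as in that theorem, and let $\MR$ be the kernel of $\partial$ on $\bigoplus_v\AR(\lk_vQ)$. Proposition~\ref{prp:compare} with $r=d-1$ gives $\dim\MR^0=2^{d-1}$ and $\dim\MR^j+\dim\MR^{j+1}=h^{sc}_j$ for $j\le d-3$. Hence $\dim\MR^j=h^c_j$ for $j\le d-2$. The form $\theta_d$ acts on $\MR$ by Lemma~\ref{lem:comm}, and
\[\MR^{j-1}\ \xrightarrow{\ \cdot\,\theta_d\ }\ \MR^{j}\]
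is injective for $j\le k$ by Proposition~\ref{prp:aniso}.
\end{rem}

\section{Open problems}\label{sec:open}
Our method requires the parameters to commute with $\partial$, and for this reason we take them constant along hyperplanes. If a hyperplane crosses itself, two vertices in a face of some link receive the same column, and the forms are no longer a system of parameters. A different idea is needed there.

\begin{qst}
Do Theorem~\ref{thm:main} and Corollary~\ref{cor:cm} hold without any hypothesis on the hyperplanes? As a first step, does Theorem~\ref{thm:main} hold as soon as no hyperplane crosses itself?
\end{qst}

Characteristic two enters our proof both in Proposition~\ref{prp:aniso} and in the identity $\partial^2=0$. This costs nothing for polytopes and topological spheres, but leaves out some rational homology spheres.

\begin{qst}
Is $g^c_k\ge0$ for all $k\le d/2$ if $Q$ is a subcomplex of a cube and a homology sphere of dimension $d-1$ over $\mathbb{Q}$?
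\end{qst}

\end{document}
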